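\documentclass[twoside,a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{Corollary}[lemma]{Corollary}
\newtheorem{Proposition}[lemma]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}

\theoremstyle{definition}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{Remark}[lemma]{\sc Remark}
\newtheorem{Example}[lemma]{\sc Example}
\newtheorem{Counterexample}[lemma]{\sc Counter-Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ad}{\mathrm{ad}}

\title{Subalgebras of finite codimension, ideals, and automatic openness}
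\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subgroup of finite index contains a normal subgroup of finite index, and in a finitely generated pro-$p$ group it is open. G. M. Bergman asked to what extent these two facts hold for subalgebras of finite codimension in non-associative algebras. We answer both questions over infinite fields, and for homogeneous varieties over any field. First, in a separative variety, all subalgebras of finite codimension of finitely generated pro-nilpotent algebras are open if and only if the square of every finitely generated algebra is finitely generated. Thus openness holds for alternative algebras and, in characteristic different from two, for Jordan algebras, but it fails for Lie algebras. Second, we characterize by explicit identities the varieties in which every subalgebra of finite codimension contains an ideal of finite codimension. This property can be tested in codimension two, and it always comes with a uniform bound. Finally, we show that a single metabelian Lie algebra accounts for every failure of openness among finitely generated pro-nilpotent Lie algebras.
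\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $A$ be an inverse limit of finite dimensional nilpotent algebras over a field $\kk$, for instance an algebra of formal power series without constant term. If $A$ is infinite dimensional, then it has subspaces of finite codimension which are not closed. One can ask whether such a subspace can be stable under the product of $A$.

\medskip

For groups, the corresponding problem is well understood. J.-P. Serre proved that every subgroup of finite index in a topologically finitely generated pro-$p$ group is open \cite[Section I.4.2]{Serre}. N. Nikolov and D. Segal extended this to all topologically finitely generated profinite groups in \cite{NikolovSegal}. In both cases it suffices to treat normal subgroups, because any subgroup of finite index contains a normal one.

\medskip

G. M. Bergman obtained a linear version of Serre's theorem in \cite{BergmanCont}. He introduced the class of \textit{separative} varieties, which includes associative algebras, Lie algebras, and Jordan algebras in characteristic different from two. He showed that in a topologically finitely generated pro-nilpotent algebra of such a variety, every \textit{ideal} of finite codimension is open. The reduction from subalgebras to ideals, however, is not available in general. This led him to two questions.

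\begin{enumerate}
\item Are \textit{subalgebras} of finite codimension open as well \cite[Question 25]{BergmanCont}?

\medskip

\item In which varieties does every subalgebra of finite codimension contain an ideal of finite codimension \cite[Question 26]{BergmanCont}?
\end{enumerate}

A. Mekei proved in \cite{Mekei} that associative algebras have the second property, and Bergman deduced that they have the first. Lie algebras are known to lack the second property, and the first question is left open for them in \cite{BergmanCont}.

\medskip

\textbf{Main results.} We answer both questions for homogeneous varieties, hence for all varieties when $\kk$ is infinite. The answer to the first one is a finiteness condition on discrete algebras.

\begin{theoremintro}[Theorem \ref{thm: varieties open}]\label{thm A}
Let $\V$ be a homogeneous separative variety. The following statements are equivalent.
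\begin{enumerate}
\item Every subalgebra of finite codimension of a topologically finitely generated pro-nilpotent algebra in $\V$ is open.
\item The square $S^2$ of every finitely generated algebra $S$ in $\V$ is finitely generated.
\end{enumerate}
\end{theoremintro}

The proof does not go through ideals. Multiplication operators on a pro-nilpotent algebra $A$ can be summed in geometric series. If $B$ is a subalgebra of finite codimension, this forces $B$ to act nilpotently on the vector space $A/B$, even when the quotient topology of $A/B$ is trivial. We deduce that a proper $B$ is never dense in the algebras under consideration. What remains is to decide whether the closure of $B$ is finitely generated.

\medskip

The second question is the subject of Section 3, where no separativity is assumed. Its answer involves two kinds of identities. A variety satisfies the \textit{square condition} if $z(xy)$ and $(xy)z$ can be rewritten with $x$ or $y$ as the outer factor. It satisfies the \textit{Engel condition} if a long enough composite of multiplications by a single element can be rewritten using fewer multiplications. See Definitions \ref{def: square} and \ref{def: Engel}.

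\begin{theoremintro}[Theorem \ref{thm: cores}]\label{thm B}
Let $\V$ be a homogeneous variety. The following statements are equivalent.
\begin{enumerate}
\item Every subalgebra of finite codimension of an algebra in $\V$ contains an ideal of finite codimension.
\item This holds for subalgebras of codimension two.
\item The variety $\V$ satisfies the square condition and the Engel condition.
\end{enumerate}
In this case, there is an integer $n$ depending only on $\V$ such that a subalgebra of codimension $c$ always contains an ideal of codimension at most $c\,(2^n-1)^c$.
\end{theoremintro}

In Section 4, we run these criteria on the classical varieties. Alternative algebras have both properties. Lie, Leibniz, Malcev, pre-Lie and Novikov algebras have neither. Jordan algebras in characteristic different from two have the first but not the second, so the two questions have different answers.

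\medskip

Finally, we determine which individual Lie algebras satisfy the analogue of Serre's theorem. Let $\mathfrak{w} \coloneqq \kk[[t]] \rtimes \kk x$ be the Lie algebra in which $\kk[[t]]$ is an abelian ideal and $[x,f] = tf$.

\begin{theoremintro}[Theorem \ref{thm: Lie}]
Let $\g$ be a topologically finitely generated pro-nilpotent Lie algebra. All subalgebras of finite codimension of $\g$ are open if and only if no open subalgebra of $\g$ maps continuously onto $\mathfrak{w}$.
\end{theoremintro}

\subsection*{Conventions}
We fix an arbitrary field $\kk$. An \textit{algebra} is a vector space with a bilinear product, which need not be associative or unital. Ideals are two-sided. For subspaces $X,Y$ of an algebra $A$, we write $XY$ for the span of the products $xy$. We denote by $A_{(n)}$ the span of all products of at least $n$ elements, with any bracketing. The algebra $A$ is \textit{nilpotent} if some $A_{(n)}$ is zero. Its derived series is given by $A^{[0]} \coloneqq A$ and $A^{[m+1]} \coloneqq A^{[m]}A^{[m]}$, so that $A^{[m]} \subseteq A_{(2^m)}$.

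\medskip

A \textit{variety} $\V$ is the class of all algebras which satisfy a given set of identities. It is \textit{homogeneous} if its free algebras are graded by the degree in each generator. This holds for every variety over an infinite field, and for every variety defined by multilinear identities. Homogeneity is only used to prove that our conditions are necessary.

\section{Recollections}

This section collects the facts on pro-nilpotent algebras and separative varieties that we need. Our reference is \cite{BergmanCont}.

\subsection{Pro-nilpotent algebras}

\begin{Definition}[Pro-nilpotent algebra]
A \textit{pro-nilpotent algebra} is an inverse limit of finite dimensional nilpotent algebras, endowed with the limit of the discrete topologies. It is \textit{topologically finitely generated} if it has a dense finitely generated subalgebra.
\end{Definition}

The open ideals of a pro-nilpotent algebra $A$ form a basis of neighborhoods of zero, and each of them contains some $A_{(n)}$. Closed subalgebras of $A$ are again pro-nilpotent.

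\medskip

The underlying vector space of $A$ is \textit{linearly compact}, that is, an inverse limit of finite dimensional discrete spaces. We freely use the following properties of such spaces, see \cite[Section 2]{BergmanCont}.

\begin{enumerate}
\item Finite dimensional subspaces and finite sums of closed subspaces are closed. A continuous linear map between linearly compact spaces has closed image, and it is a quotient map onto this image.
\item A subspace is open if and only if it is closed and of finite codimension.
\item Quotients by closed subspaces are linearly compact, and every linearly compact space is isomorphic to a product $\kk^I$.
\end{enumerate}

\begin{Example}
Let $C = \bigoplus_{n \geq 1} C_n$ be a graded algebra in a variety $\V$, with each $C_n$ finite dimensional. Its completion $\widehat{C} \coloneqq \prod_{n \geq 1} C_n$ is a pro-nilpotent algebra in $\V$.
\end{Example}

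\begin{lemma}\label{lemma: generators}
Let $A$ be a pro-nilpotent algebra. Any subspace $X$ such that $X + \overline{A^2} = A$ generates a dense subalgebra. Moreover, $A$ is topologically finitely generated if and only if $\overline{A^2}$ has finite codimension.
\end{lemma}

\begin{proof}
Let $Q$ be the quotient of $A$ by an open ideal, and let $S \subseteq Q$ be the subalgebra generated by the image of $X$. We have $Q = S + Q^2$. Substituting this into products of $n$ elements gives $Q_{(n)} \subseteq S + Q_{(n+1)}$ for all $n$. As $Q$ is nilpotent, $S = Q$. This proves the first claim and one implication of the second.

\medskip

Conversely, suppose that a finite dimensional subspace $X$ generates a dense subalgebra. The closed subspace $X + \overline{A^2}$ contains this subalgebra, so it is equal to $A$.
\end{proof}

\subsection{Multiplication operators}
For an element $a$ of an algebra $A$, let $L_a$ and $R_a$ be the operators of left and right multiplication by $a$, and set
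\[
T_a \coloneqq \kk L_a + \kk R_a \subseteq \mathrm{End}_\kk(A)~.
\]

\begin{Definition}[Multiplication algebra]
Let $B$ be a subalgebra of $A$. We denote by $\M^+(B)$ the non-unital associative subalgebra of $\mathrm{End}_\kk(A)$ generated by the $T_b$ for $b \in B$. We set $\M(B) \coloneqq \kk\,\mathrm{id}_A + \M^+(B)$.
\end{Definition}

The algebra $\M(B)$ preserves $B$, and therefore acts on the vector space $A/B$. The ideals of $A$ are the subspaces stable under $\M(A)$.

\subsection{Separative varieties}

\begin{Definition}[Separative variety]\label{def: separative}
A variety $\V$ is \textit{separative} if there is an integer $e \geq 1$ with the following property. Modulo the homogeneous identities of $\V$, every monomial of degree at least two is a linear combination of monomials $w'w''$ in which one of $w'$, $w''$ has degree at most $e$.
\end{Definition}

\begin{Remark}
The definition in \cite[Section 3]{BergmanCont} asks for monomials $w$ that have a proper submonomial of degree at least $\deg(w) - e$. This is the same condition, since a proper submonomial of $w'w''$ lies in $w'$ or in $w''$.
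\end{Remark}

\begin{Definition}[Square condition]\label{def: square}
A variety $\V$ satisfies the \textit{square condition} if, modulo its identities, both $z(xy)$ and $(xy)z$ are linear combinations of
\begin{equation}\label{eq: eight}
x(yz)~,\quad x(zy)~,\quad (yz)x~,\quad (zy)x~,\quad y(xz)~,\quad y(zx)~,\quad (xz)y~,\quad (zx)y~.
\end{equation}
\end{Definition}

These identities ensure that the square of an ideal is an ideal. They hold for associative algebras and for Lie algebras.

\begin{Proposition}[{\cite[Section 5]{BergmanCont}}]\label{prop: separative examples}
Any variety which satisfies the square condition is separative. If the characteristic of $\kk$ is not two, the variety of Jordan algebras is separative.
\end{Proposition}

\begin{theorem}[{\cite[Theorem 11]{BergmanCont}}]\label{thm: Bergman}
Let $A$ be a topologically finitely generated pro-nilpotent algebra in a separative variety. Every ideal of finite codimension of $A$ is open.
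\end{theorem}

\section{Openness of subalgebras}

In this section we answer the first question. We begin by ruling out dense subalgebras. We then give a criterion for a single algebra, and finally one for a whole variety.

\subsection{Geometric series and dense subalgebras}
The argument of the next lemma is due to Bergman, who used it in \cite{BergmanImages} to show that finite dimensional quotients of pro-nilpotent algebras are nilpotent. We need it for subspaces which are not ideals.

\begin{lemma}\label{lemma: nilpotent action}
Let $A$ be a pro-nilpotent algebra and let $E$ be a non-unital subalgebra of $\M^+(A)$. Let $V \subseteq A$ be an $E$-stable subspace of finite codimension, not necessarily closed. Then $E^n A \subseteq V$ for some $n \geq 1$.
\end{lemma}

\begin{proof}
Any $f \in E$ is continuous and sends $A_{(i)}$ into $A_{(i+1)}$. For $a \in A$, the series $\sum_{i \geq 0} f^i(a)$ therefore converges, and its sum is a preimage of $a$ under $\mathrm{id} - f$. Hence $\mathrm{id} - f$ is surjective on $A$. The induced endomorphism of the finite dimensional space $A/V$ is surjective, and thus bijective.

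\medskip

It follows that the image of $E$ in $\mathrm{End}_\kk(A/V)$ contains no non-zero idempotent. A finite dimensional associative algebra with this property is nilpotent.
\end{proof}

\begin{Proposition}\label{prop: no dense}
Let $A$ be a topologically finitely generated pro-nilpotent algebra in a separative variety. The only dense subalgebra of finite codimension of $A$ is $A$ itself.
\end{Proposition}

\begin{proof}
Let $B$ be such a subalgebra. The subspace $\overline{A^2}$ is open by Lemma \ref{lemma: generators}, so density gives
\[
A = B + \overline{A^2}~.
\]
Choose $g_1,\dots,g_r \in B$ which span $A$ modulo $\overline{A^2}$. By Lemma \ref{lemma: generators}, they generate a dense subalgebra $S \subseteq B$.

\medskip

Let $e$ be as in Definition \ref{def: separative}, and let $W \subseteq B$ be the finite set of all products of at most $e$ of the $g_i$, with repetitions allowed. Separativity gives
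\[
S^2 \subseteq \sum_{w \in W} \big(L_w(A) + R_w(A)\big)~.
\]
The right hand side is a finite sum of images of continuous maps, so it is closed. Since $S^2$ is dense in $\overline{A^2}$, we get $\overline{A^2} \subseteq \M^+(B)A$. Consequently
\[
A/B = \M^+(B) \cdot (A/B)~.
\]
By Lemma \ref{lemma: nilpotent action}, the algebra $\M^+(B)$ acts nilpotently on $A/B$. Therefore $A/B = 0$.
\end{proof}

\begin{Corollary}\label{cor: codim one}
Let $A$ be as in Proposition \ref{prop: no dense}. Every proper subalgebra of finite codimension of $A$ is contained in an open ideal of codimension one. In particular, subalgebras of codimension one are open.
\end{Corollary}

\begin{proof}
Such a subalgebra $B$ is not dense, so $B + \overline{A^2} \neq A$ by Lemma \ref{lemma: generators}. Any hyperplane containing $B + \overline{A^2}$ is an open ideal.
\end{proof}

\subsection{The criterion for a single algebra}

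\begin{theorem}\label{thm: single algebra}
Let $A$ be a pro-nilpotent algebra in a separative variety. The following statements are equivalent.
\begin{enumerate}
\item Every subalgebra of finite codimension of $A$ is open.
\item Every open subalgebra of $A$ is topologically finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2), and let $B$ be a subalgebra of finite codimension. Its closure $H$ is an open subalgebra, hence topologically finitely generated. Proposition \ref{prop: no dense} applied to $H$ gives $B = H$.

\medskip

Now let $H$ be an open subalgebra which is not topologically finitely generated. By Lemma \ref{lemma: generators}, we have $H/\overline{H^2} \cong \kk^I$ for an infinite set $I$. Choose a hyperplane of $\kk^I$ which contains the direct sum $\kk^{(I)}$, and let $B \subseteq H$ be its preimage. Then $B$ is a subalgebra, because it contains $H^2$, and it has finite codimension in $A$. It is dense in $H$ and different from $H$, so it is not open.
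\end{proof}

\begin{Remark}
For a topologically finitely generated pro-$p$ group, the analogue of (2) always holds, by Schreier's theorem. This is the step of the group-theoretic proof that can break down for algebras.
\end{Remark}

\subsection{The criterion for a variety}

\begin{theorem}\label{thm: varieties open}
Let $\V$ be a separative variety. Consider the following statements.
\begin{enumerate}
\item Every subalgebra of finite codimension of a topologically finitely generated pro-nilpotent algebra in $\V$ is open.
\item The square $S^2$ of every finitely generated algebra $S$ in $\V$ is finitely generated.
\end{enumerate}
Then $(2)$ implies $(1)$. If $\V$ is homogeneous, they are equivalent.
\end{theorem}

\begin{proof}
Assume (2). Let $A \in \V$ be pro-nilpotent, with a dense finitely generated subalgebra $S$. By induction, every term $S^{[m]}$ of the derived series is finitely generated. Each quotient $S^{[m]}/S^{[m+1]}$ is then finite dimensional, so each $S^{[m]}$ has finite codimension in $S$.

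\medskip

Let $H$ be an open subalgebra of $A$. It contains some $A_{(n)}$, hence some $S^{[m]}$, and so $S^{[m+1]} \subseteq H^2$. Write $S = X + S^{[m+1]}$ with $X$ finite dimensional. The closed subspace $X + \overline{H^2}$ contains $S$, so it is equal to $A$. By Lemma \ref{lemma: generators}, the algebra $H$ is topologically finitely generated. Statement (1) now follows from Theorem \ref{thm: single algebra}.

\medskip

Suppose that $\V$ is homogeneous and that (2) fails. A surjection of algebras restricts to a surjection of their squares, so (2) fails for some free algebra $F = \bigoplus_{n \geq 1} F_n$ of finite rank. A positively graded algebra is generated by any graded complement of its square. Therefore $F^{[1]}/F^{[2]}$ is infinite dimensional. Consider the open subalgebra $H \coloneqq \prod_{n \geq 2} F_n$ of $\widehat{F}$. We have
\[
\overline{H^2} \subseteq \prod_{n \geq 2} \big(F^{[2]} \cap F_n\big)~,
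\]
and the right hand side has infinite codimension in $H$. So $H$ is not topologically finitely generated, and (1) fails for $\widehat{F}$ by Theorem \ref{thm: single algebra}.
\end{proof}

\section{Ideals contained in subalgebras}

We turn to the second question, which concerns arbitrary algebras without a topology. We show that two families of identities are sufficient, and we construct a counterexample of codimension two whenever one of them is missing.

\subsection{The Engel condition}

\begin{Definition}[Engel condition]\label{def: Engel}
A variety $\V$ satisfies the \textit{Engel condition of order} $n \geq 1$ if, in its free algebra on two generators $x$ and $y$, one has
\[
T_x^{\,n}\, y ~\subseteq~ \sum_{m < n} ~\sum_{w_1,\dots,w_m} T_{w_1} \cdots T_{w_m}\, y~,
\]
where the $w_i$ range over the monomials in $x$. It satisfies the \textit{Engel condition} if this holds for some $n$.
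\end{Definition}

\begin{Example}\label{ex: Lie Engel}
In a Lie algebra, all monomials in $x$ of degree at least two vanish. So a homogeneous variety of Lie algebras satisfies the Engel condition of order $n$ if and only if it satisfies the identity $\ad_x^n(y) = 0$.
\end{Example}

\begin{Remark}
Neither condition is new. Varieties with the square condition are often called $2$-varieties. T. Anderson studied them in \cite{Anderson}, together with a nilpotency condition of the above kind, in connection with the Levitzki radical.
\end{Remark}

\subsection{Straightening multiplication operators}
The following argument is modeled on the easy half of the Poincaré--Birkhoff--Witt theorem.

\begin{Proposition}\label{prop: straightening}
Let $\V$ be a variety which satisfies the square condition and the Engel condition of order $n$. Let $A \in \V$ and let $B \subseteq A$ be a subalgebra of finite codimension $c$.
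\begin{enumerate}
\item There is a subspace $E \subseteq \M(A)$ of dimension at most $(2^n-1)^c$ such that $\M(A) = \M(B)E$.
\item The subalgebra $B$ contains an ideal of $A$ of codimension at most $c\,(2^n-1)^c$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\M_m \subseteq \M(A)$ be the span of the composites of at most $m$ multiplications, with $\M_0 = \kk\,\mathrm{id}_A$.

\medskip

Let $x,z \in A$. The four operators which span $T_zT_x$ send $y$ to $z(xy)$, $(xy)z$, $z(yx)$ and $(yx)z$. The list \eqref{eq: eight} is symmetric in $x$ and $y$, so the square condition applies to all four. As functions of $y$, the first four monomials of \eqref{eq: eight} lie in $T_xT_z$ and the last four lie in $T_{xz} + T_{zx}$. Hence
\[
T_zT_x \subseteq T_xT_z + \M_1~.
\]
It follows that for any $a_1,\dots,a_m \in A$ and any permutation $\sigma$, we have
\begin{equation}\label{eq: permute}
T_{a_1} \cdots T_{a_m} \subseteq T_{a_{\sigma(1)}} \cdots T_{a_{\sigma(m)}} + \M_{m-1}~.
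\end{equation}
The Engel condition gives, for any $a \in A$,
\begin{equation}\label{eq: shorten}
T_a^{\,n} \subseteq \M_{n-1}~.
\end{equation}

Choose a basis $v_1,\dots,v_c$ of a complement of $B$ and set
\[
E \coloneqq \sum_{0 \leq e_1,\dots,e_c < n} T_{v_1}^{\,e_1} \cdots T_{v_c}^{\,e_c}~.
\]
Its dimension is at most $(1 + 2 + \cdots + 2^{n-1})^c = (2^n-1)^c$. We show that $\M_m \subseteq \M(B)E$ by induction on $m$. The case $m = 0$ holds since $\mathrm{id}_A \in E$.

\medskip

By multilinearity, $\M_m$ is spanned modulo $\M_{m-1}$ by the subspaces $T_{a_1} \cdots T_{a_m}$ where each $a_i$ lies in $B$ or is one of the $v_j$. By \eqref{eq: permute}, it suffices to consider those of the form
\[
T_{b_1} \cdots T_{b_s}\, T_{v_1}^{\,e_1} \cdots T_{v_c}^{\,e_c}~, \qquad b_i \in B~, \quad s + e_1 + \cdots + e_c = m~.
\]
If some $e_j$ is at least $n$, this subspace lies in $\M_{m-1}$ by \eqref{eq: shorten}. Otherwise it lies in $\M(B)E$. This proves (1).

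\medskip

Let $I$ be the set of $a \in A$ such that $\M(A)a \subseteq B$. It is an ideal of $A$ contained in $B$. Since $\M(B)$ preserves $B$, point (1) shows that $I$ is the kernel of the linear map
\[
A \longrightarrow \mathrm{Hom}_\kk(E, A/B)~, \qquad a \longmapsto \big(f \mapsto f(a) + B\big)~.
\]
The target has dimension at most $c\,(2^n-1)^c$, which proves (2).
\end{proof}

\subsection{Two obstructions in codimension two}

\begin{Proposition}\label{prop: obstruction square}
Let $\V$ be a homogeneous variety which does not satisfy the square condition. There is an algebra $A \in \V$ with $A_{(4)} = 0$ and a subalgebra $B \subseteq A$ of codimension two which contains no ideal of finite codimension.
\end{Proposition}

\begin{proof}
Let $P$ be the component of degree one in each of $x,y,z$ of the free algebra of $\V$ on these three letters. By hypothesis, there is a linear form $\varphi$ on $P$ which vanishes on the eight monomials \eqref{eq: eight} and which is non-zero on $z(xy)$ or on $(xy)z$. We treat the first case, the second being symmetric.

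\medskip

Let $F$ be the free algebra of $\V$ on generators $z$ and $x_i, y_i$ for $i \in \mathbb{N}$, and let $A \coloneqq F/F_{(4)}$. This algebra is graded by multidegree. For each $i$, its component $P_i$ of multidegree $x_iy_iz$ is a copy of $P$. We define two linear forms on $A$:
\begin{itemize}
\item the form $\zeta$ is the coefficient of the generator $z$;
\item the form $\Phi$ is equal to $\varphi$ on every $P_i$ and vanishes on all other components.
\end{itemize}
The subspace $B \coloneqq \mathrm{Ker}(\zeta) \cap \mathrm{Ker}(\Phi)$ has codimension two.

\medskip

Let $a,b \in B$. We have $\zeta(ab) = 0$ for degree reasons. The component of $ab$ in $P_i$ is a sum of products of a linear term of one factor with a quadratic term of the other. Since $\zeta(a) = \zeta(b) = 0$, this linear term is a multiple of $x_i$ or of $y_i$. The component therefore lies in the span of \eqref{eq: eight}, and $\Phi(ab) = 0$. Hence $B$ is a subalgebra.

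\medskip

Let $I$ be an ideal of finite codimension of $A$. It contains an element $a = \sum_j \alpha_j x_j$ with some $\alpha_i \neq 0$. It then contains $z(ay_i)$, and
\[
\Phi\big(z(ay_i)\big) = \alpha_i\, \varphi\big(z(xy)\big) \neq 0~.
\]
So $I$ is not contained in $B$.
\end{proof}

\begin{Proposition}\label{prop: obstruction Engel}
Let $\V$ be a homogeneous variety which does not satisfy the Engel condition. There is a pro-nilpotent algebra $A \in \V$, topologically generated by two elements, and a subalgebra $B \subseteq A$ of codimension two which contains no ideal of finite codimension. In particular, $B$ is not open.
\end{Proposition}

\begin{proof}
Let $F$ be the free algebra of $\V$ on $x$ and $y$. Let $C$ be its quotient by the ideal generated by $xx$ and by all monomials of degree at least two in $y$. Then
\[
C = \kk x \oplus \bigoplus_{n \geq 0} N_n~,
\]
where $N_n$ is the component of degree $n$ in $x$ and of degree one in $y$.

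\medskip

A monomial of this bidegree lies in $T_{w_1} \cdots T_{w_m}y$, for monomials $w_i$ in $x$ whose degrees add up to $n$. It has $xx$ as a submonomial if and only if $m < n$. Hence $N_n = T_x^{\,n} y$ in $C$. Moreover, since $F$ is bigraded, the vanishing of $N_n$ would give the Engel condition of order $n$. Therefore $N_n \neq 0$ for all $n$.

\medskip

Let $A \coloneqq \widehat{C} = \kk x \oplus N$, where $N \coloneqq \prod_{n \geq 0} N_n$. Choose a linear form on $\bigoplus_n N_n$ which is non-zero on every summand, and extend it arbitrarily to a linear form $\psi$ on $N$. Since $N^2 = 0$, the kernel $B \subseteq N$ of $\psi$ is a subalgebra. It has codimension two in $A$.

\medskip

Let $I$ be an ideal of finite codimension of $A$. By Lemma \ref{lemma: nilpotent action}, it contains $\M^+(A)^nA$ for some $n$, and hence it contains $N_n$. Since $\psi(N_n) \neq 0$, the ideal $I$ is not contained in $B$.
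\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm: cores}
Let $\V$ be a homogeneous variety. The following statements are equivalent.
\begin{enumerate}
\item Every subalgebra of finite codimension of an algebra in $\V$ contains an ideal of finite codimension.
\item This holds for subalgebras of codimension two.
\item The variety $\V$ satisfies the square condition and the Engel condition of some order $n$.
\end{enumerate}
In this case, a subalgebra of codimension $c$ always contains an ideal of codimension at most $c\,(2^n-1)^c$.
\end{theorem}

\begin{proof}
Statement (2) is a special case of (1). It implies (3) by Propositions \ref{prop: obstruction square} and \ref{prop: obstruction Engel}. Statement (3) implies (1), with the given bound, by Proposition \ref{prop: straightening}.
\end{proof}

Under the square condition, Bergman's two questions have the same answer.

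\begin{Corollary}\label{cor: same answer}
Let $\V$ be a homogeneous variety which satisfies the square condition. The following statements are equivalent.
\begin{enumerate}
\item The variety $\V$ satisfies the Engel condition.
\item Every subalgebra of finite codimension of an algebra in $\V$ contains an ideal of finite codimension.
\item Every subalgebra of finite codimension of a topologically finitely generated pro-nilpotent algebra in $\V$ is open.
\end{enumerate}
\end{Corollary}

\begin{proof}
Statement (1) implies (2) by Theorem \ref{thm: cores}. The variety is separative by Proposition \ref{prop: separative examples}, so (2) implies (3) by Theorem \ref{thm: Bergman}. Finally, (3) implies (1) by Proposition \ref{prop: obstruction Engel}.
\end{proof}

\section{Examples: alternative, Jordan and Lie algebras}

We now apply the two criteria to the classical varieties. Three different behaviors occur.

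\subsection{Alternative algebras}
An algebra is \textit{alternative} if its associator $(x,y,z) \coloneqq (xy)z - x(yz)$ is an alternating function.

\begin{Proposition}
In an alternative algebra, every subalgebra of finite codimension $c$ contains an ideal of codimension at most $c\,7^c$. In a topologically finitely generated pro-nilpotent alternative algebra, every subalgebra of finite codimension is open.
\end{Proposition}

\begin{proof}
The relations $(x,y,z) = -(x,z,y) = (z,x,y)$ give
\[
(xy)z = x(yz) - (xz)y + x(zy) \quad \text{and} \quad z(xy) = (zx)y + (xz)y - x(zy)~,
\]
so the square condition holds. We also have $L_x^2 = L_{xx}$, $R_x^2 = R_{xx}$ and $L_xR_x = R_xL_x$. A word of length three in $L_x$ and $R_x$ repeats a letter, so the Engel condition of order three holds. The first claim follows from Proposition \ref{prop: straightening}. The second then follows from Proposition \ref{prop: separative examples} and Theorem \ref{thm: Bergman}.
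\end{proof}

\begin{Remark}
For associative algebras, the bound of \cite{Mekei} is cubic in $c$, and thus much better than the general one.
\end{Remark}

\subsection{Jordan algebras}
In this subsection, the characteristic of $\kk$ is not two. We use the following theorem of K. A. Zhevlakov.

\begin{theorem}[{\cite[Chapter 4]{ZSSS}}]\label{thm: Zhevlakov}
The square of a finitely generated Jordan algebra is finitely generated.
\end{theorem}

\begin{Corollary}
In a topologically finitely generated pro-nilpotent Jordan algebra, every subalgebra of finite codimension is open.
\end{Corollary}

\begin{proof}
Jordan algebras form a separative variety by Proposition \ref{prop: separative examples}. Theorem \ref{thm: Zhevlakov} is condition (2) of Theorem \ref{thm: varieties open}.
\end{proof}

This corollary cannot be obtained by the route used for associative algebras.

\begin{Counterexample}
Let $\kk 1 \oplus V$ be the Jordan algebra of a symmetric bilinear form, with product $vv' = \langle v,v' \rangle 1$ for $v,v' \in V$. Suppose that $V$ contains two orthonormal vectors $v$ and $v'$, and take $x = y = v$ and $z = v'$. All the monomials \eqref{eq: eight} vanish, whereas $z(xy) = v'$. So Jordan algebras do not satisfy the square condition.

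\medskip

By Proposition \ref{prop: obstruction square}, applied for instance over an infinite field, some nilpotent Jordan algebra has a subalgebra of codimension two which contains no ideal of finite codimension.
\end{Counterexample}

\subsection{Lie algebras and their relatives}

\begin{Counterexample}\label{cex: lamplighter}
Let $\mathfrak{w} = \kk[[t]] \oplus \kk x$ be the Lie algebra with brackets
\[
[x,f] = tf \quad \text{and} \quad [f,g] = 0 \quad \text{for} \quad f,g \in \kk[[t]]~.
\]
It is the limit of the nilpotent Lie algebras $\mathfrak{w}/t^n\kk[[t]]$, and it is topologically generated by $x$ and $1$. Choose a linear form $\psi$ on $\kk[[t]]$ such that $\psi(t^n) = 1$ for all $n$. Its kernel is an abelian subalgebra of codimension two in $\mathfrak{w}$.

\medskip

By Lemma \ref{lemma: nilpotent action}, every ideal of finite codimension contains some $t^n$. Hence $\mathrm{Ker}(\psi)$ contains no such ideal, and it is not open. By Corollary \ref{cor: codim one}, the codimension cannot be lowered. Both properties thus fail in every variety which contains $\mathfrak{w}$, such as Lie, Leibniz and Malcev algebras.
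\end{Counterexample}

\begin{Counterexample}
Endow the same vector space with the product $x \cdot f = tf$, all other products being zero. The only non-zero associators of such elements are $(x,x,f) = -t^2f$, and all products $(ab)c$ vanish. This algebra is therefore left-symmetric and right-commutative. The same subspace $\mathrm{Ker}(\psi)$ shows that both properties fail for pre-Lie algebras and for Novikov algebras.
\end{Counterexample}

\begin{Remark}
By Corollary \ref{cor: same answer} and Example \ref{ex: Lie Engel}, a homogeneous variety of Lie algebras has either property if and only if it satisfies an Engel identity $\ad_x^n = 0$.
\end{Remark}

\section{Applications to pro-nilpotent Lie algebras}

Although the analogue of Serre's theorem fails for the variety of Lie algebras, it holds for many of its members. In this last section, we show that Counter-Example \ref{cex: lamplighter} is the only obstruction.

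\begin{lemma}\label{lemma: subideal}
Let $\g$ be a pro-nilpotent Lie algebra and let $\mathfrak{b}$ be a subalgebra of finite codimension $c$, not necessarily closed. There is a chain of subalgebras
\[
\mathfrak{b} = \mathfrak{b}_0 \subset \mathfrak{b}_1 \subset \cdots \subset \mathfrak{b}_c = \g
\]
in which each term is an ideal of codimension one in the next.
\end{lemma}

\begin{proof}
Suppose that $c > 0$. By Lemma \ref{lemma: nilpotent action}, the algebra $\M^+(\mathfrak{b})$ acts nilpotently on $\g/\mathfrak{b}$. So there is an $x \notin \mathfrak{b}$ such that $[\mathfrak{b},x] \subseteq \mathfrak{b}$. Set $\mathfrak{b}_1 \coloneqq \mathfrak{b} \oplus \kk x$ and argue by induction on $c$.
\end{proof}

\begin{theorem}\label{thm: Lie}
Let $\g$ be a topologically finitely generated pro-nilpotent Lie algebra. The following statements are equivalent.
\begin{enumerate}
\item Every subalgebra of finite codimension of $\g$ is open.
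\item For every open subalgebra $\h$, the closure of $[\h,\h]$ has finite codimension.
\item No open subalgebra of $\g$ admits a continuous surjective morphism onto $\mathfrak{w}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statements (1) and (2) are equivalent by Theorem \ref{thm: single algebra} and Lemma \ref{lemma: generators}. If an open subalgebra maps continuously onto $\mathfrak{w}$, then the preimage of the open abelian ideal $\kk[[t]]$ violates (2). So (2) implies (3).

\medskip

Suppose that (2) fails. Then some open subalgebra is not topologically finitely generated. Apply Lemma \ref{lemma: subideal} to it. All terms of the resulting chain are open, and the last one is topologically finitely generated. We thus find open subalgebras
\[
\h \subset \mathfrak{k} = \h \oplus \kk x
\]
such that $\h$ is an ideal of $\mathfrak{k}$, the algebra $\mathfrak{k}$ is topologically finitely generated, and $\h$ is not.

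\medskip

By the Jacobi identity, $\overline{[\h,\h]}$ is an ideal of $\mathfrak{k}$. The quotient is the semi-direct product $W \rtimes \kk x$, where $W \coloneqq \h/\overline{[\h,\h]}$ is infinite dimensional. Every open subspace of $W$ contains $\ad_x^n(W)$ for $n$ large. Hence $W$ is a $\kk[[t]]$-module, with $t$ acting by $\ad_x$. We have $\overline{[\mathfrak{k},\mathfrak{k}]} = \overline{[\h,\h]} + [x,\h]$, since the right hand side is closed. Therefore
\[
W/tW \cong \h/\overline{[\mathfrak{k},\mathfrak{k}]}
\]
is finite dimensional, say of dimension $s$.

\medskip

Lifting a basis gives a continuous $\kk[[t]]$-linear map $\pi: \kk[[t]]^s \longrightarrow W$. Its image is closed and spans $W$ modulo every $t^nW$, so $\pi$ is surjective. Thus $W$ is a finitely generated $\kk[[t]]$-module of infinite dimension over $\kk$, and it admits a $\kk[[t]]$-linear surjection $\rho$ onto $\kk[[t]]$. The map $\rho$ is continuous, because $\rho\pi$ is continuous and $\pi$ is a quotient map. It induces a continuous surjective morphism
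\[
\mathfrak{k} \twoheadrightarrow W \rtimes \kk x \twoheadrightarrow \mathfrak{w}~,
\]
so (3) fails.
\end{proof}

\begin{Example}
A free pro-nilpotent Lie algebra of finite rank at least two maps onto $\mathfrak{w}$. It therefore has a subalgebra of codimension two which is not open.
\end{Example}

\begin{Example}[Current algebras]
Let $\mathfrak{s}$ be a finite dimensional perfect Lie algebra, and set $\g_n \coloneqq \mathfrak{s} \otimes t^n\kk[[t]]$. Every open subalgebra of $\g_1$ contains some $\g_n$, and $[\g_n,\g_n] = \g_{2n}$. Hence $\g_1$ is topologically finitely generated, and all its subalgebras of finite codimension are open.
\end{Example}

\begin{Example}[Formal vector fields]
Suppose that $\kk$ has characteristic zero, and set $\g_n \coloneqq t^{n+1}\kk[[t]]\,\partial_t$. The relation $[t^{i+1}\partial_t, t^{j+1}\partial_t] = (j-i)\,t^{i+j+1}\partial_t$ shows that the closure of $[\g_n,\g_n]$ is $\g_{2n+1}$. Again, all subalgebras of finite codimension of $\g_1$ are open.
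\end{Example}

\begin{thebibliography}{ZSSS82}

\bibitem[And71]{Anderson}
T. Anderson, \textit{The Levitzki radical in varieties of algebras}, Math. Ann. \textbf{194} (1971), 27--34.

\bibitem[Ber11a]{BergmanCont}
G. M. Bergman, \textit{Continuity of homomorphisms on pro-nilpotent algebras}, Illinois J. Math. \textbf{55} (2011). Numbering as in arXiv:1007.0223.

\bibitem[Ber11b]{BergmanImages}
G. M. Bergman, \textit{Homomorphic images of pro-nilpotent algebras}, Illinois J. Math. \textbf{55} (2011). arXiv:0912.0020.

\bibitem[Mek92]{Mekei}
A. Mekei, \textit{On subalgebras of finite codimension}, Studia Sci. Math. Hungar. \textbf{27} (1992).

\bibitem[NS07]{NikolovSegal}
N. Nikolov and D. Segal, \textit{On finitely generated profinite groups, I: strong completeness and uniform bounds}, Ann. of Math. (2) \textbf{165} (2007), 171--238.

\bibitem[Ser97]{Serre}
J.-P. Serre, \textit{Galois cohomology}, Springer-Verlag, 1997.

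\bibitem[ZSSS82]{ZSSS}
K. A. Zhevlakov, A. M. Slin'ko, I. P. Shestakov and A. I. Shirshov, \textit{Rings that are nearly associative}, Academic Press, 1982.

\end{thebibliography}

\end{document}
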